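\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\dd{{\rm d}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\centerline{\LARGE \bf A Short Proof of Existence and Uniqueness}
\vskip 2mm
\centerline{\LARGE \bf for the Reflected Langevin Process}
\vskip 15mm

\noindent{\bf Summary. }{\small Bertoin proved that a particle driven by white noise can be reflected at a wall which absorbs all its energy, and that the reflected motion is unique in law. We give an elementary proof of this theorem. It rests on one identity: if we lower the velocity of any solution by a small constant, reflect the resulting trajectory at its infimum and erase the time spent at zero, then we obtain a process whose law depends neither on the solution nor on the constant.}
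\vskip 5mm
\noindent
{\bf A.M.S. Classification.} {\tt Primary 60 J 50. Secondary 60 J 65, 60 H 10}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

In the simplest form of Langevin's model, the force acting on a particle is a white noise. The position at time $t$ is then
$$Y_t=x+\int_0^t(v+W_s)\,\dd s\,,$$
where $x$ and $v$ are the initial location and velocity, and $W$ is a standard Wiener process. We call $Y$ a free Langevin process.

Now place a wall at $0$, confine the particle to $[0,\infty[$, and let its velocity vanish at each impact. The motion is unambiguous until the first impact, but it is not clear whether the particle can then leave the wall, nor in how many ways. Answering a question of Maury, Bertoin \cite{B1} constructed a solution which spends no time at the wall, and proved that it is unique in law.

The construction in \cite{B1} reflects $Y$ at its infimum and then changes time. It is justified by a description of the set of times at which $Y$ is at its infimum, which uses an embedded stable process of index $1/3$. The proof of uniqueness identifies the It\^o excursion measure of an arbitrary solution, by means of Goldman's estimate \cite{Goldman} for the hitting time of $0$ and Rogozin's solution \cite{Rogozin} of the two-sided exit problem for stable processes. Jacob gave further descriptions of this measure in \cite{J1}, and treated partially elastic walls in \cite{J2}.

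The closest earlier argument to ours is in a second paper of Bertoin \cite{B2}, which proves weak uniqueness for the stochastic differential equation of the model. There, a nonpositive piece of an independent Brownian path is inserted in the velocity at each of the infinitely many impacts. The result is shown by approximation to be a Wiener process, from which the solution is recovered after a study of the inserted time intervals. That proof starts from the assumption that the velocity is a Brownian motion plus the sum of its jumps. This is not among the hypotheses of \cite{B1}, under which it is not clear {\it a priori} that the jumps are summable, or that the wall exerts no other force.

The purpose of this note is to prove the existence and uniqueness theorems of \cite{B1} using little more than the strong Markov property of Brownian motion. We keep the construction of \cite{B1}, and we borrow from \cite{B2} the idea of comparing two velocities which differ only by nonpositive pieces. The ingredient which seems to be new is to subtract a constant $\eps>0$ from the velocity. Each time the particle has hit the wall, its velocity then stays negative for a while, and whatever happens during that period is erased by the construction. What remains is a discrete sequence of Brownian pieces. So we never have to find out how a solution leaves the wall, and we need no local time, excursion theory, stable process or explicit distribution. On the other hand, the method does not give the formulas for the excursion measure which are obtained in \cite{B1} along the way.

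We first check the construction, and then establish uniqueness. In a last section, which is not needed for these two results, we show that one of the hypotheses of \cite{B1} is redundant, and recover the uniqueness theorem of \cite{B2}.

\section{Construction of a reflecting solution}

We begin with the formulation of the problem in \cite{B1}. Let $(X,V)$ be a c\`adl\`ag process with values in $[0,\infty[\times\R$, such that $X_0=V_0=0$. Write $({\mathcal F}_t)$ for the usual augmentation of the natural filtration of $X$, and $\zeta_t:=\inf\{s\geq t: X_s=0\}$. The first three requirements are that, almost surely,
\begin{equation}\label{C1}
X_t=\int_0^tV_s\,\dd s\qquad\hbox{for all }t\geq 0\,,
\end{equation}
\begin{equation}\label{C2}
X_t=0\ \Longrightarrow\ V_t=0\qquad\hbox{for all }t\geq 0\,,
\end{equation}
\begin{equation}\label{C3}
\int_0^\infty{\bf 1}_{\{X_t=0\}}\,\dd t=0\,.
\end{equation}
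In particular $V$ is the right derivative of $X$, so it is adapted and its law is determined by that of $X$. The other two requirements bear on every finite $({\mathcal F}_t)$-stopping time $S$:
\begin{equation}\label{C4}
\parbox{0.84\textwidth}{given ${\mathcal F}_S$, on the event $\{X_S>0\}$, the process $(X_{(S+t)\wedge\zeta_S},t\geq0)$ is a free Langevin process with initial location $X_S$ and initial velocity $V_S$, stopped when it hits $0$;}
\end{equation}
\begin{equation}\label{C5}
\parbox{0.84\textwidth}{if $X_S=0$ a.s., then $(X_{S+t},t\geq 0)$ is independent of ${\mathcal F}_S$ and distributed as $X$.}
\end{equation}
By considering $S\wedge n$, one sees that (\ref{C4}) extends to any stopping time on the event $\{S<\infty\}$.

It will be useful to view the construction as a deterministic map. A {\it path} is a c\`adl\`ag function $w:[0,\ell[\to\R$ which is bounded on bounded sets, and $\ell\in[0,\infty]$ is its {\it duration}. We write $w*w'$ for the concatenation of two paths, that is $w$ followed by $w'$. For finite $t\leq\ell$, set
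$$z_t:=\max_{0\leq s\leq t}\int_s^tw_u\,\dd u\,,\qquad a_t:=\int_0^t{\bf 1}_{\{z_s>0\}}\,\dd s\,.$$
Thus $z$ is the primitive of $w$ minus its running minimum. We erase the time that $z$ spends at $0$ by setting
$$T_t:=\inf\{s\geq 0:a_s>t\}\,,\qquad \Phi(w)_t:=z_{T_t}\,,\qquad 0\leq t<a_\ell\,,$$
where $a_\infty:=\lim_{t\to\infty}a_t$. Finally, we call $w$ {\it closed} if $\ell<\infty$ and $z_\ell=0$, that is if $\int_s^\ell w_u\,\dd u\leq0$ for every $s\leq\ell$.

\begin{lemma}\label{L1}
{\rm (i)} If $w\leq 0$, then $\Phi(w)$ is the empty path, and $w$ is closed whenever its duration is finite.

\noindent{\rm (ii)} If $w$ is closed, then $\Phi(w*w')=\Phi(w)*\Phi(w')$ for every path $w'$.
\end{lemma}

\proof In (i), we have $z\equiv0$. In (ii), the maximum which defines $z_{\ell+t}$ for $w*w'$ can be restricted to $s\geq\ell$, since $w$ is closed. So the function $z$ of $w*w'$ is that of $w$ followed by that of $w'$, and this remains true after erasing the time spent at $0$. \QED

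\medskip
Let $W$ be a standard Wiener process, and write $Z,A,T$ for the functions $z,a,T$ associated with the path $W$. Plainly
\begin{equation}\label{pos}
W_t>0\ \Longrightarrow\ Z_t>0\,.
\end{equation}
Almost surely, $W$ spends a positive time above $0$ in every initial interval, and an infinite time in all. Hence $T_0=0$ and $A_\infty=\infty$. The processes
$$X:=\Phi(W)=Z\circ T\qquad\hbox{and}\qquad V:=W\circ T$$
are therefore defined at all times, are c\`adl\`ag, and start from $0$.

\begin{theorem}\label{T1}
{\rm (Bertoin \cite{B1})} This process $(X,V)$ satisfies {\rm (\ref{C1}--\ref{C5})}.
\end{theorem}

\proof Write $Y_t=\int_0^tW_s\,\dd s$. The function $Z$ is locally Lipschitz. Where $Z>0$, the running minimum of $Y$ is locally constant, so $Z'=W$. Where $Z=0$, it is minimal, so $Z'=0$ if the derivative exists. Hence $Z_t=\int_0^tW_s\,\dd A_s$. Since $A$ is continuous, we have $A_{T_t}=t$ and
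$$\int_0^{T_t}f(s)\,\dd A_s=\int_0^tf(T_s)\,\dd s$$
for every locally bounded Borel function $f$. The choice $f=W$ gives (\ref{C1}), and the choice $f={\bf 1}_{\{Z=0\}}$ gives (\ref{C3}).

If $Z_{T_t}=0$, then $W_{T_t}\leq0$ by (\ref{pos}). Were this inequality strict, $Y$ would decrease and remain at its running minimum for some time after $T_t$. Then $A$ would remain equal to $t$, contrary to the definition of $T_t$. This proves (\ref{C2}).

Next, let $({\mathcal G}_t)$ be the usual filtration of $W$. The $T_t$ form a right-continuous increasing family of $({\mathcal G}_t)$-stopping times, and ${\mathcal F}_t\subseteq{\mathcal G}_{T_t}$. If $S$ is a finite $({\mathcal F}_t)$-stopping time and $\Gamma\in{\mathcal F}_S$, then
$$\Gamma\cap\{T_S<u\}=\bigcup_{q\in\mathbb{Q}_+}\Gamma\cap\{S<q\}\cap\{T_q<u\}\in{\mathcal G}_u\,.$$
So $T_S$ is a $({\mathcal G}_t)$-stopping time and ${\mathcal F}_S\subseteq{\mathcal G}_{T_S}$. Consequently $W'_t:=W_{T_S+t}-V_S$ is a Wiener process independent of ${\mathcal F}_S$.

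When $X_S>0$, we have $Z_{T_S+t}=X_S+\int_0^t(V_S+W'_u)\,\dd u$ until the right-hand side hits $0$. Before that instant, $A$ grows at unit speed, so $T_{S+t}=T_S+t$ and $X_{S+t}=Z_{T_S+t}$. As $X$ is continuous, (\ref{C4}) follows. When $X_S=0$, the restriction of $W$ to $[0,T_S[$ is closed and its image by $\Phi$ has duration $S$, while $V_S=0$ by (\ref{C2}). Lemma \ref{L1} gives $X_{S+\cdot}=\Phi(W')$, whence (\ref{C5}). \QED

\section{Uniqueness in law}

From now on, $(X,V)$ denotes an arbitrary process satisfying (\ref{C1}--\ref{C5}), and $W$ is an auxiliary Wiener process. We shall show that $\Phi(V-\eps)$ is distributed exactly as $\Phi(W)$ for small $\eps>0$, and then that $\Phi(V-\eps)$ converges to $X$ as $\eps\to0+$. We start with some routine observations.

\begin{lemma}\label{L2}
{\rm (i)} Almost surely, $V$ is continuous at every $t$ with $X_t>0$, and $\zeta_t<\infty$ for every $t\geq 0$.

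\noindent{\rm (ii)} If $\eps>0$ is small enough, then $S:=\inf\{t\geq0:V_t\geq\eps\}$ is finite, $X_S>0$ and $V_S=\eps$, a.s.
\end{lemma}

\proof (i) Both claims follow from (\ref{C4}) at rational times, because a free Langevin process $Y$ is continuously differentiable and takes negative values a.s. For the latter, note that $t^{-3/2}Y_t$ converges in law to a nondegenerate Gaussian variable. The event $\{\liminf_{t\to\infty}t^{-3/2}Y_t\leq-1\}$ thus has positive probability by Fatou's lemma. It is a tail event for the increments of the driving Wiener process, so it has probability one.

(ii) By (\ref{C1}) and (\ref{C3}), $V$ takes positive values on $[0,1]$, so $p:=\P(S\leq1)>0$ for small $\eps$. Set $\tau_0=0$ and $\tau_{n+1}=\zeta_{\tau_n+1}$. These stopping times are finite by (i), and (\ref{C5}) gives $\P(S>\tau_n)\leq(1-p)^n$. Hence $S<\infty$. Now $V_S\geq\eps$, so $X_S>0$ by (\ref{C2}). Then $V$ is continuous at $S$, and $V_S=\eps$. \QED

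\medskip
The following identity is the main step.

\begin{proposition}\label{P1}
For every sufficiently small $\eps>0$, the processes $\Phi(V-\eps)$ and $\Phi(W)$ have the same law.
\end{proposition}

\proof Take $\eps$ and $S$ as in Lemma \ref{L2}, and set $R:=\zeta_S$. Cutting $V-\eps$ at times $S$ and $R$, we write
$$V-\eps=\nu*\beta*(V'-\eps)\,,\qquad\hbox{where }V':=V_{R+\cdot}\,.$$
The first piece $\nu$ is negative by the definition of $S$. The second piece $\beta$ is closed, since
$$\int_s^R(V_u-\eps)\,\dd u=-X_s-\eps(R-s)\leq0\,,\qquad S\leq s\leq R\,.$$
Lemma \ref{L1} yields
\begin{equation}\label{recV}
\Phi(V-\eps)=\Phi(\beta)*\Phi(V'-\eps)\,,
\end{equation}
and by (\ref{C5}), $V'$ is a copy of $V$ which is independent of $\beta$.

We now cut $W$ in a similar way. Let $\xi$ be independent of $W$ and distributed as $X_S$, and put
\begin{equation}\label{cut}
r:=\inf\Big\{t\geq0:\xi+\int_0^t(\eps+W_u)\,\dd u=0\Big\}\,,\qquad d:=\inf\{t\geq r:W_t=0\}\,.
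\end{equation}
Both times are finite a.s. Cutting at $r$ and $d$, we write
$$W=\beta'*\nu'*W'\,,\qquad\hbox{where }W':=W_{d+\cdot}\,.$$
Since $V_S=\eps$, condition (\ref{C4}) says that $\beta'$ has the same law as $\beta$. In particular $\beta'$ is closed. The process $\xi+\int_0^t(\eps+W_u)\,\dd u$ reaches $0$ from above at time $r$, so $\eps+W_r\leq0$, and therefore $\nu'$ is negative. Lemma \ref{L1} yields
\begin{equation}\label{recW}
\Phi(W)=\Phi(\beta')*\Phi(W')\,,
\end{equation}
and by the strong Markov property, $W'$ is a copy of $W$ which is independent of $\beta'$.

Iterating (\ref{recV}) and (\ref{recW}), we see that each of $\Phi(V-\eps)$ and $\Phi(W)$ begins with the concatenation of an infinite sequence of independent copies of $\Phi(\beta')$. Because $r>0$ and $T_0=0$, the duration of $\Phi(\beta')$ is positive a.s. This concatenation thus has infinite duration, and so it is the whole process in both cases. \QED

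\medskip
It only remains to let $\eps$ tend to $0$.

\begin{theorem}\label{T2}
{\rm (Bertoin \cite{B1})} If $(X,V)$ satisfies {\rm (\ref{C1}--\ref{C5})}, then $X$ has the law of $\Phi(W)$. In particular, these conditions determine the law of $(X,V)$.
\end{theorem}

\proof Write $z^\eps,a^\eps,T^\eps$ for the functions associated with the path $V-\eps$. By (\ref{C1}),
$$z^\eps_t=\max_{0\leq s\leq t}\big(X_t-X_s-\eps(t-s)\big)\,.$$
Taking $s=0$ for a lower bound, and using $X_s\geq0$ for an upper bound, we get
$$X_t-\eps t\leq z^\eps_t\leq X_t\,.$$
Hence $\int_0^t{\bf 1}_{\{X_s>\eps s\}}\,\dd s\leq a^\eps_t\leq t$, and (\ref{C3}) shows that $a^\eps_t\to t$ for every $t$ as $\eps\to0+$. It follows that $a^\eps_\infty\to\infty$ and $T^\eps_t\to t$. Since $X$ is continuous,
\begin{equation}\label{lim}
\lim_{\eps\to0+}\Phi(V-\eps)_t=\lim_{\eps\to0+}z^\eps_{T^\eps_t}=X_t\qquad\hbox{for all }t\geq0,\hbox{ a.s.}
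\end{equation}
By Proposition \ref{P1}, $X$ has the same finite-dimensional distributions as $\Phi(W)$. \QED

\section{Uniqueness without regeneration}

Condition (\ref{C5}) served to make the successive pieces of $V-\eps$ independent and identically distributed. This is convenient, but the comparison with $W$ does not really require it.

\begin{proposition}\label{P2}
If $(X,V)$ satisfies {\rm (\ref{C1}--\ref{C4})}, then $X$ has the law of $\Phi(W)$. Thus {\rm (\ref{C5})} is a consequence of {\rm (\ref{C1}--\ref{C4})}.
\end{proposition}

\proof Neither Lemma \ref{L2}(i), nor (\ref{lim}), nor the convergence $a^\eps_\infty\to\infty$ used (\ref{C5}). Fix $\eps>0$, set $R_0=0$, and for $k\geq1$
$$S_k:=\inf\{t\geq R_{k-1}:V_t\geq\eps\}\,,\qquad R_k:=\zeta_{S_k}\,,$$
with $\inf\emptyset=\infty$. If $S_k<\infty$, then as before $\xi_k:=X_{S_k}>0$, $V_{S_k}=\eps$, and the piece $\beta_k$ of $V-\eps$ between $S_k$ and $R_k$ is closed. If $S_k=\infty$, let $\xi_k=\infty$ and let $\beta_k$ be empty. The $S_k$ have no finite accumulation point, because $V$ is c\`adl\`ag, $V_{S_k}=\eps$ and $V_{R_k}=0$. Outside the pieces $\beta_k$, the path $V-\eps$ is negative. So by Lemma \ref{L1},
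$$\Phi(V-\eps)=\Phi(\beta_1)*\Phi(\beta_2)*\cdots\,.$$

Let $K_k$ be a regular conditional law of $\xi_k$ given $(\xi_j,\beta_j)_{j<k}$. We cut $W$ recursively, starting from $d_0=0$. At step $k$, draw $\xi'_k$ according to $K_k$ evaluated at $(\xi'_j,\beta'_j)_{j<k}$, using a new uniform variable independent of $W$ and of the earlier ones. If $\xi'_k=\infty$, let $\beta'_k$ be empty and $d_k=d_{k-1}$. Otherwise, apply (\ref{cut}) to $\xi'_k$ and $W_{d_{k-1}+\cdot}$. This produces a closed piece $\beta'_k$, followed by a negative piece which ends at a zero $d_k$ of $W$.

By induction, (\ref{C4}) and the strong Markov property of $W$ show that $(\xi'_k,\beta'_k)_{k\geq1}$ has the same law as $(\xi_k,\beta_k)_{k\geq1}$. By Lemma \ref{L1}, $\Phi(W)$ begins with $\Phi(\beta'_1)*\Phi(\beta'_2)*\cdots$. Hence $\Phi(V-\eps)$, whose duration is $a^\eps_\infty$, is distributed as $\Phi(W)$ killed at some random time. If $F$ is a continuous function, bounded by $1$ in absolute value, of the values of a path at finitely many times in $[0,t]$, we deduce that
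$$\big|\,\E\big(F(\Phi(V-\eps)),\,a^\eps_\infty>t\big)-\E\big(F(\Phi(W))\big)\big|\leq\P(a^\eps_\infty\leq t)\,.$$
Letting $\eps\to0+$ and using (\ref{lim}) gives $\E(F(X))=\E(F(\Phi(W)))$. The last assertion follows from Theorem \ref{T1}. \QED

\medskip
Since no Markov property at the wall is assumed in Proposition \ref{P2}, it applies directly to stochastic differential equations.

\begin{corollary}\label{Cor1}
On a filtered probability space satisfying the usual conditions, let $B$ be a standard Brownian motion relative to the filtration. Let $(X,V)$ be an adapted c\`adl\`ag process with values in $[0,\infty[\times\R$, started from $(0,0)$, which satisfies {\rm (\ref{C1})} and {\rm (\ref{C2})}. Suppose that $V-B$ has locally finite variation and is constant on every interval on which $X>0$. Then $X$ has the law of $\Phi(W)$.
\end{corollary}

\proof The strong Markov property of $B$ gives (\ref{C4}). Next, $V$ is a semimartingale and the continuous part of its quadratic variation is $t$. By the occupation density formula (\cite{Protter}, Section IV.7), there are local times $L^x_t$ such that
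$$\int_0^tg(V_s)\,\dd s=\int_\R g(x)L^x_t\,\dd x$$
for every bounded Borel function $g$. Taking $g={\bf 1}_{\{0\}}$ shows that $V$ spends no time at $0$, so (\ref{C3}) follows from (\ref{C2}). Now apply Proposition \ref{P2}. \QED

\medskip
The case $V_t-B_t=-\sum_{0<s\leq t}V_{s-}{\bf 1}_{\{X_s=0\}}$ is the weak uniqueness statement in Theorem 2(ii) of \cite{B2}.

\begin{thebibliography}{9}

\bibitem{B1} J. Bertoin. Reflecting a Langevin process at an absorbing boundary. {\it Ann. Probab.} {\bf 35} (2007), 2021--2037. arXiv:math/0601657.

\bibitem{B2} J. Bertoin. A second order SDE for the Langevin process reflected at a completely inelastic boundary. {\it J. Eur. Math. Soc.} {\bf 10} (2008), 625--639. arXiv:math/0610442.

\bibitem{Goldman} M. Goldman. On the first passage of the integrated Wiener process. {\it Ann. Math. Statist.} {\bf 42} (1971), 2150--2155.

\bibitem{J1} E. Jacob. Excursions of the integral of the Brownian motion. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 46} (2010), 869--887.

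\bibitem{J2} E. Jacob. Langevin process reflected on a partially elastic boundary II. {\it S\'eminaire de Probabilit\'es XLV}, Lecture Notes in Math. {\bf 2078}, Springer (2013), 245--275.

\bibitem{Protter} P. Protter. {\it Stochastic Integration and Differential Equations.} Second edition, Springer, 2004.

\bibitem{Rogozin} B. A. Rogozin. The distribution of the first hit for stable and asymptotically stable walks on an interval. {\it Theory Probab. Appl.} {\bf 17} (1972), 332--338.

\end{thebibliography}

\end{document}
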